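\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prog}{\mathcal{P}}
\newcommand{\sem}[1]{\langle\!\langle \Prog \rangle\!\rangle_{#1}}
\newcommand{\ext}[1]{\lceil #1 \rceil}
\newcommand{\EX}{{\exists\bigcirc}}
\newcommand{\AX}{{\forall\bigcirc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\EXP}{\textsc{ExpTime}}

\title{Exact parameterised model checking of data-independent\\
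systems with arrays without reset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider programs which can only choose, copy and test for equality
the values of two types $X$ and $Y$, and which can read and write arrays
from $X$ to $Y$. The parameterised model-checking problem asks whether
such a program meets a specification for all non-empty finite instances
of both types. Lazi\'c, Newcomb and Roscoe decided it for the universal
disjunction-free $\mu$-calculus. For the whole universal fragment they
gave a procedure which may reject correct programs.

We show that the problem is decidable for the whole universal fragment,
and that it is \NEXP-complete. The proof translates a program into a
family of energy games whose counters are indexed by tuples of data
values. Its main step is a finite certificate for the absence of
zero-weight cycles in infinite graphs built from tuples of rationals.

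The smallest instance of $Y$ on which a program fails can have
non-elementary size, so checking instances up to a bound cannot achieve
this complexity. For linear-time temporal logic, a polynomial number of
values suffices and the problem is \EXP-complete. For the full
$\mu$-calculus it is undecidable.
\end{abstract}

\section{Introduction}

Many programs handle the values of some type only by choosing them,
moving them around and comparing them for equality. They are called
\emph{data-independent} in that type \cite{Wol86}. The type is then a
parameter, and one would like to verify the program once for all its
instances. If the program has no arrays, a few small instances are
enough \cite{LN00}.

Memories and caches call for arrays, with addresses from one such type
$X$ and contents from another, $Y$. Lazi\'c, Newcomb and Roscoe
\cite{LNR04} studied programs with any number of these arrays, which are
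uninitialised and are accessed one component at a time. They posed the
\emph{parameterised model-checking problem}: does a temporal formula
hold for all non-empty finite instances of $X$ and $Y$?

Their method replaces the finite instances by one infinite instance, for
which they prove that $\mu$-calculus model checking is decidable. Their
theorem on finite instances \cite[Theorem 5.5]{LNR04} says that this
abstraction is sound for the universal fragment of the $\mu$-calculus,
and exact for the universal disjunction-free fragment. It is not exact
in general. An infinite memory never runs out of untouched addresses, so
a loop that uses up addresses terminates on every finite instance but
not in the abstraction.

We give an exact procedure for the whole universal fragment, and show
that the problem is \NEXP-complete (Theorem~\ref{thm:main}). There is no
restriction on the number of arrays or on the alternation of fixed
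points.

The first step is to count how many addresses hold each tuple of values.
For a fixed instance of $Y$, this turns the search for a counterexample
into an energy parity game. We thus obtain infinitely many games, of
unbounded dimension, and must show that the player who seeks a
counterexample loses all of them. Ramsey's theorem gives her opponent a
single strategy, which depends only on the relative order of the values
in view. It remains to rule out certain zero-weight cycles in an
infinite graph over the ordered rationals. We prove that there are no
such cycles exactly when the edges can be ordered so that each edge
passes a test in a \emph{finite} graph (Proposition~\ref{prop:cert}).

The closest earlier result is that of \cite{LNR04}. Subsequent work on
these programs treats more types and multi-dimensional arrays
\cite{New03}, and reachability in the presence of whole-array operations
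\cite{LNR05}. We know of no earlier exact procedure for the universal
fragment, or even for termination.

Several of our ingredients are known. Counting identical components,
and checking liveness of the counts by linear programming, goes back to
German and Sistla \cite{GS92}. Energy games were used for
$\mu$-calculus model checking of vector addition systems in
\cite{AMSS13}. The positional strategies we need come from
\cite{CDHR10,CRR14}, and the analysis of zero-weight cycles in finite
graphs from Kosaraju and Sullivan \cite{KS88}. Klin, Kopczy\'nski,
Ochremiak and Toru\'nczyk \cite{KKOT15} use Ramsey theory to find
order-invariant solutions of infinite constraint systems, and we treat
strategies in the same way.

Proposition~\ref{prop:cert} may be compared with work on linear algebra
over infinite data. Ghosh, Hofman and Lasota \cite{GHL23} solve linear
programs indexed by tuples of unordered values, and Kami\'nski and
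Lasota \cite{KL24} decide mutual reachability for Petri nets with such
tuples. For unordered values one can average over all permutations of a
finite set, but a finite linear order has no non-trivial automorphisms.
For ordered values, Hofman and Lasota \cite{HL18} decide non-negative
rational solvability of equations indexed by single values. Equations
indexed by ordered tuples can be solved when there are no sign
constraints \cite{BFKM24,YBK26}. We need order, tuples, non-negativity
and connectedness of the solution together.

Besides the main theorem, we prove three complementary results. The size
of $Y$ that must be examined has no elementary bound
(Theorem~\ref{thm:cutoff}). For linear-time temporal logic it has a
polynomial bound, and the problem is \EXP-complete
(Theorem~\ref{thm:ltl}). Finally, a routine encoding of counter machines
shows that the main theorem cannot extend to the full $\mu$-calculus
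(Theorem~\ref{thm:undec}).

Sections~\ref{sect:prelims} and~\ref{sect:lang} fix the logic, the games
and the programs. Section~\ref{sect:graphs} develops the certificates,
and Section~\ref{sect:finite} applies them to programs. The
complementary results are in Section~\ref{sect:further}, and
Section~\ref{sect:concl} concludes.

\section{Preliminaries}
\label{sect:prelims}

\subsection{The $\mu$-calculus}

A \emph{transition system} $\mathcal S$ has a set of states, a set of
successors for each state (possibly empty), and finitely many
observables $p$, each true on a set $\ext{p}$ of states. Formulas are
given by
\[
\varphi ::= p \mid \overline p \mid h \mid \varphi\vee\varphi \mid
\varphi\wedge\varphi \mid \EX\varphi \mid \AX\varphi \mid
(\mu h:\varphi) \mid (\nu h:\varphi),
\]
with the usual semantics. We write $\mathcal S,b_0\models\varphi$ if the
closed formula $\varphi$ holds at every state in $\ext{b_0}$.

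A formula is \emph{existential} if it has no $\AX$, and
\emph{universal} if it has no $\EX$. The dual $\overline\varphi$ of a
closed formula expresses its negation, and duality exchanges the two
fragments. The universal fragment $\overline{L_2^\mu}$ of \cite{LNR04}
also requires all observables to be negated. Our upper bound does not
need this restriction, and our lower bound respects it.

Let $\varphi$ be closed and existential, with each variable bound once.
Its \emph{model-checking game} is played by Eve and Adam on pairs
$(s,\psi)$ of a state and a subformula.
\begin{itemize}
\item Eve chooses an operand of a disjunction, and Adam an operand of a
conjunction.
\item From $(s,\EX\psi)$, Eve moves to $(s',\psi)$ for a successor $s'$
of $s$, or resigns by moving to $(s,\mathbf{false})$.
\item From a fixed-point formula or its variable, play moves to the body
of that formula.
\item A literal, including $\mathbf{false}$, has only a self-loop.
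\end{itemize}
Each move has a priority. The loop at a true literal has priority $0$,
and the loop at a false one has priority $1$. Moves from variables have
even priority for $\nu$ and odd priority for $\mu$, increasing from
outer to inner binders. All other moves have a still larger priority.
Eve wins a play if the least priority seen infinitely often is even. It
is standard that she has a winning strategy from $(s,\varphi)$ exactly
when $s$ satisfies $\varphi$ \cite{EJ91,GTW02}.

\subsection{Energy games}

\begin{definition}
A \emph{weighted graph} has sets of vertices, edges and
\emph{counters}. Each edge $e$ has a source $\src(e)$, a target
$\tgt(e)$, a priority $\pr(e)\in\mathbb N$, and a weight $w(e)$, which
is a finitely supported integer vector indexed by the counters. The
weight of a walk is the sum of the weights of its edges. A \emph{good
cycle} is a non-empty closed walk, possibly with repetitions, whose
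weight is zero and whose least priority is even.
\end{definition}

An \emph{energy game} $G$ is a finite weighted graph without dead ends,
with an initial vertex $\iota$, whose vertices are divided between Eve
and Adam. In this paper the coordinates of every weight sum to zero. Eve
\emph{wins from} a vertex if she has a strategy and a constant $c$ such
that, in every resulting play, the least priority seen infinitely often
is even and every prefix has weight at least $-c$ in each coordinate.

A \emph{positional strategy} $\sigma$ of Adam selects one outgoing edge
at each of his vertices. We write $G^\sigma$ for the part of $G$ that is
reachable from $\iota$ after his other edges are deleted. The next lemma
is essentially \cite[Lemmas 1 and 2]{CRR14}; we include its proof.

\begin{lemma}\label{lem:positional}
Eve wins $G$ from $\iota$ if and only if $G^\sigma$ has a good cycle for
every positional strategy $\sigma$ of Adam.
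\end{lemma}
\begin{proof}
$\Rightarrow$: Play her winning strategy against $\sigma$. The weights
of the prefixes are bounded below and have coordinate sum zero, so they
take finitely many values. Some pair of a vertex and a prefix weight
therefore recurs infinitely often. The segment between two late
occurrences, sufficiently far apart, is a good cycle.

$\Leftarrow$: We use induction on the number of edges. If Adam never has
a choice, Eve walks to a good cycle and repeats it. Otherwise, split the
edges leaving one of his vertices $z$ into two non-empty sets. Keeping
only one set or the other gives games $G_1$ and $G_2$. Both inherit the
hypothesis, so Eve wins both from $\iota$. If one of her two strategies
never allows $z$ to be reached, it wins in $G$.

Otherwise she wins both games from $z$. In $G$, she follows her strategy
for $G_1$ until $z$ is reached. From then on she maintains two plays
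from $z$, one in each $G_i$. Whenever Adam leaves $z$ by an edge of
$G_i$, she extends the $i$th play by her winning strategy until it
returns to $z$. The real play interleaves the two. Their weights add, so
the prefix weights are bounded below. The priorities seen infinitely
often are those seen infinitely often in one of the two plays, so the
least is even.
\end{proof}

\section{Language of programs}
\label{sect:lang}

\subsection{Syntax and semantics}

We use the language of \cite{LNR04}. A program $\Prog$ has finitely many
boolean variables, $n_x$ variables of type $X$, $n_y$ variables of type
$Y$, and $n_a$ arrays from $X$ to $Y$. It has finitely many guarded
commands. A guard is a boolean combination of boolean variables and of
equalities between data variables of the same type. A command is a set
of simultaneous assignments of the forms
\[
b:=\mbox{guard},\qquad z:=z',\qquad z:={?},\qquad y:=a[x],\qquad a[x]:=y,
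\]
with at most one assignment to each variable or array. Here $z$ and $z'$
have the same type, $X$ or $Y$, and $?$ selects any value of the type.

For non-empty sets $A$ and $B$, a state of the transition system
$\sem{A,B}$ gives values in $A$ to the $X$-variables, values in $B$ to
the $Y$-variables, truth values to the boolean variables, and total
functions $A\to B$ to the arrays. A transition executes a command whose
guard is true, evaluating all right-hand sides and indices in the old
state. The observables are the boolean variables. We call the elements
of $A$ \emph{addresses}.

\subsection{This paper}

The parameterised model-checking problem takes a program $\Prog$, a
boolean variable $b_0$ and a formula $\psi$. It asks whether
$\sem{A,B},b_0\models\psi$ for all non-empty finite $A$ and $B$. Nothing
is assumed about the initial contents of the arrays.

We describe particular programs in pseudo-code, which is compiled to
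guarded commands using a program counter held in boolean variables. When
$b_0$ is true, only the first command can be enabled. It initialises the
other boolean variables and clears $b_0$. The instruction \emph{require}
blocks if its condition is false.

\begin{example}\label{ex:run}
The following program repeatedly finds a dirty location and cleans it.
\begin{verbatim}
    START:  require dirty != clean
    LOOP:   x := ?;  y := a[x];  require y = dirty;
            a[x] := clean;  goto LOOP
\end{verbatim}
It completes at most $|A|$ iterations, so it satisfies the universal
formula $\mu h:\AX h$ on every finite instance. In the infinite
abstraction of \cite{LNR04}, every iteration can choose a new address
and find it dirty. The procedure given there therefore rejects it.
\end{example}

\section{Graphs with ordered data}
\label{sect:graphs}

This section is independent of programs. We characterise the absence of
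good cycles in infinite graphs that are invariant under order-preserving
renaming. The graphs are defined in \ref{sub:inv}; finite graphs are
analysed in \ref{sub:rem}; an averaging lemma is proved in
\ref{sub:avg}; the characterisation is in \ref{sub:cert}.

\subsection{Invariance}
\label{sub:inv}

Let $\Aut$ be the group of increasing bijections of $\Q$, and $\Aut_F$
the subgroup fixing a finite set $F$ pointwise. Every increasing
bijection between finite subsets of $\Q$ extends to an element of
$\Aut$.

A \emph{labelled tuple} $o$ consists of a label and a tuple of
rationals. We write $\val(o)$ for the set of these rationals, its
\emph{values}. The group $\Aut$ acts on the values and leaves the label
alone. By an \emph{orbit-finite set} we mean a set $O$ of labelled
tuples, with finitely many labels and bounded length, that is closed
under $\Aut$. An orbit is determined by a label and the order pattern of
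the tuple. Products of orbit-finite sets are orbit-finite. We write
$O_B$ for the elements whose values lie in $B$. The word
\emph{invariant} refers to $\Aut$ unless stated otherwise.

\begin{lemma}\label{lem:ramsey}
Fix an orbit-finite set $O$, a finite set of colours and a number $m$.
For every sufficiently large finite $B\subseteq\Q$ and every colouring
of $O_B$, there is an $m$-element set $B'\subseteq B$ such that the
colour of an element of $O_{B'}$ depends only on its orbit.
\end{lemma}
\begin{proof}
Let $d\geq1$ bound the length of the tuples. Colour each $d$-element set
$D\subseteq B$ by the colouring of $O_D$, transported along the
increasing bijection from $D$ to $\{1,\ldots,d\}$. Ramsey's theorem
gives a homogeneous set of $m+d$ elements. Let $B'$ consist of its $m$
smallest. The values of any element of $O_{B'}$ form an initial segment
of a $d$-element subset of the homogeneous set, and the claim follows.
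\end{proof}

\begin{definition}
A \emph{data graph} $K$ is a weighted graph in which:
\begin{itemize}
\item the vertices, edges and counters form orbit-finite sets;
\item $\src$, $\tgt$ and $w$ commute with $\Aut$, and $\pr$ is
invariant;
\item the endpoints of an edge $e$, and the counters on which $w(e)$ is
non-zero, have their values in $\val(e)$.
\end{itemize}
For finite $B\subseteq\Q$, the vertices, edges and counters with values
in $B$ form a finite weighted graph $K_B$.
\end{definition}

\subsection{Removable edges}
\label{sub:rem}

Write $[o]$ for the unit vector at $o$. In any weighted graph, put
\[
\hw(e)=w(e)+[\tgt(e)]-[\src(e)],
\]
a vector indexed by the disjoint union of the counters and vertices.
These vectors sum to zero along a good cycle. Let $C(e)$ be the set of
edges that lie on some closed walk through $e$.

\begin{definition}
An edge $e$ of a finite weighted graph is \emph{removable} if one of the
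following holds:
\begin{itemize}
\item[(R1)] $C(e)$ is empty, or $\pr(e)$ is odd and is the least
priority in $C(e)$;
\item[(R2)] there are no reals $c_f\geq0$, for $f\in C(e)$, with $c_e=1$
and $\sum_f c_f\,\hw(f)=0$.
\end{itemize}
\end{definition}

The next lemma is a form of the argument of \cite{KS88}. It uses
Stiemke's theorem \cite{Sch86}: for finitely many real vectors, either
some combination with strictly positive coefficients is zero, or some
linear functional is non-negative on all of them and positive on one.

\begin{lemma}\label{lem:finite}
Consider a finite weighted graph.
\begin{enumerate}
\item A removable edge lies on no good cycle. Removability is decidable
in polynomial time.
\item If the graph has an edge but no good cycle, then some edge $e$
satisfies \textup{(R1)} or has a linear functional $\ell$ with
\begin{equation}\label{eq:functional}
\ell(\hw(e))=1,\qquad 0\leq\ell(\hw(f))\leq1\quad\mbox{for all }f\in C(e).
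\end{equation}
In either case $e$ is removable.
\end{enumerate}
\end{lemma}
\begin{proof}
A good cycle through $e$ lies within $C(e)$. Its priorities contradict
(R1), and its edge multiplicities, rescaled, contradict (R2). The two
conditions are tested by graph search and linear programming.

For Part 2, suppose that no edge satisfies (R1). Let $C$ be the set
$C(f)$ for some edge $f$. It is non-empty and strongly connected, and
its least priority is even. Suppose a strictly positive combination of
the vectors $\hw(f)$, $f\in C$, were zero. As the vectors are integral,
we could take integer coefficients. Taking that many copies of each edge
would give a connected graph with equal in- and out-degrees, and its
Euler tour would be a good cycle.

Stiemke's theorem therefore gives a functional that is non-negative on
these vectors and not zero on all of them. Choose $e\in C$ on which it
is largest, and rescale. Since $C(e)=C$, we obtain
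(\ref{eq:functional}), which implies (R2).
\end{proof}

\subsection{Averaging}
\label{sub:avg}

The following lemma replaces averaging over a finite permutation group.
Its coefficients sum to one but may be negative. The statement is
closely related to the description of invariant subspaces in
\cite{BFKM24,YBK26}. Our direct proof is modelled on Moore's filling
argument for simplicial groups.

\begin{lemma}\label{lem:avg}
Let $F\subseteq\Q$ be finite. Let $\xi$ be a finitely supported real
vector indexed by an orbit-finite set, whose coordinates sum to zero on
each $\Aut_F$-orbit. Then there are finitely many $g_j\in\Aut_F$ and
integers $d_j$ such that
\[
\sum_j d_j=1\qquad\mbox{and}\qquad\sum_j d_j\,g_j\xi=0.
\]
\end{lemma}
\begin{proof}
Fix a non-empty open interval $I$ of $\Q$. Let $L_n$ be the free abelian
group on the strictly increasing $n$-tuples from $I$, and let
$\partial_i:L_n\to L_{n-1}$ delete the $i$th entry. For $l<i$ we have
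$\partial_l\partial_i=\partial_{i-1}\partial_l$. We first construct
$M_n\in L_n$, with $M_0$ the empty tuple, such that
\begin{equation}\label{eq:faces}
\partial_iM_n=M_{n-1}\qquad\mbox{for }1\leq i\leq n.
\end{equation}

Suppose $M_0,\ldots,M_{n-1}$ have been found. Starting from $N_0=0$, we
build $N_1,\ldots,N_n\in L_n$ with $\partial_lN_i=M_{n-1}$ for
$l\leq i$, and then take $M_n=N_n$. Given $N_{i-1}$, put
$E=M_{n-1}-\partial_iN_{i-1}$. For $l<i$,
\[
\partial_lE=M_{n-2}-\partial_{i-1}\partial_lN_{i-1}
=M_{n-2}-\partial_{i-1}M_{n-1}=0.
\]
Form $E'\in L_n$ by inserting a new $i$th entry into each tuple
$(q_1,\ldots,q_{n-1})$ of $E$.
\begin{itemize}
\item If $i<n$, insert $q_i-\varepsilon$. Here $\varepsilon$ is one
positive rational, small enough that all the tuples remain increasing
and within $I$.
\item If $i=n$, insert one fixed element of $I$ that exceeds all entries
occurring in $E$.
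\end{itemize}
Then $\partial_iE'=E$. For $l<i$, the inserted value does not depend on
$q_l$, so $\partial_lE'$ is the image of $\partial_lE=0$ under a linear
map. Hence $N_i=N_{i-1}+E'$ is as required, and (\ref{eq:faces})
follows.

Now $F$ cuts $\Q$ into finitely many open intervals $I$. For each of
them, let $M^I_n$ be as above, and let $S_I$ be the set of values in $I$
that occur in the support of $\xi$. Choose one tuple of $M^I_{|S_I|}$
for each $I$. Some element of $\Aut_F$ maps every $S_I$ onto the tuple
chosen for it. Let the $g_j$ be such elements, one for each choice, and
let $d_j$ be the product of the coefficients of the chosen tuples.
Deleting all entries in (\ref{eq:faces}) shows that $\sum_jd_j=1$.

Let $o$ be in the support of $\xi$, with $n_I$ distinct values in $I$.
By (\ref{eq:faces}), deleting from $M^I_{|S_I|}$ the positions not used
by $o$ leaves $M^I_{n_I}$, whichever positions those are. So
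$\sum_jd_j[g_jo]$ is obtained from $o$ by substituting $M^I_{n_I}$ for
its values in $I$, for every $I$, and expanding multilinearly. This
vector depends only on the $\Aut_F$-orbit of $o$. The coordinates of
$\xi$ sum to zero on each such orbit, so $\sum_jd_j\,g_j\xi=0$.
\end{proof}

\subsection{Certificates}
\label{sub:cert}

Let $K$ be a data graph and $\preceq$ an invariant linear order on its
edges. For an edge $e$, let $K^e$ be the subgraph with the edges
$f\preceq e$, and put $H_e=\Aut_{\val(e)}$. This group fixes $e$ and its
endpoints, and preserves $K^e$.

The quotient $K^e/H_e$ is the finite weighted graph whose vertices,
edges and counters are the $H_e$-orbits of those of $K^e$. The weight of
the orbit of $f$ is obtained by summing the coordinates of $w(f)$ over
each orbit of counters. The same is then true of $\hw$. We identify $e$
with its one-element orbit.

A walk in the quotient lifts, edge by edge, to a walk in $K^e$ from any
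vertex of its first orbit. Since the endpoints of $e$ are fixed, a
closed walk through $e$ lifts to a closed walk through $e$. So $C(e)$ in
the quotient consists exactly of the orbits of the edges of $C(e)$ in
$K^e$.

\begin{definition}
A \emph{certificate} for $K$ is an invariant linear order $\preceq$ on
its edges such that every edge $e$ is removable in $K^e/H_e$.
\end{definition}

The condition on $e$ depends only on its orbit, so there are finitely
many conditions to check.

\begin{example}
Let $K$ have one vertex and a counter for each rational. For $q<q'$, let
it have a loop of priority $0$ and weight $[q']-[q]$. The quotient by
the whole of $\Aut$ has a loop of weight zero, although $K$ has no good
cycle. Order the loops first by $q'$ and then by $q$. If $e$ is the loop
for $q<q'$, then $\{q'\}$ is an $H_e$-orbit of counters. Every edge
$f\preceq e$ has non-negative weight there, and $e$ has weight $1$. So
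(R2) holds, and the order is a certificate.
\end{example}

\begin{proposition}\label{prop:cert}
A data graph has no good cycle if and only if it has a certificate.
\end{proposition}
\begin{proof}
$\Leftarrow$: Suppose there is a good cycle, and let $e$ be its greatest
edge. The cycle projects to a good cycle through $e$ in $K^e/H_e$,
contrary to Lemma~\ref{lem:finite}.

$\Rightarrow$: We first construct the order. Let $r\geq1$ bound the
number of values in an edge, let $m\geq3r$, and let $B$ be a finite set
that is sufficiently large in terms of $m$.

Delete the edges of $K_B$ one at a time, always choosing an edge as in
Part 2 of Lemma~\ref{lem:finite}. Write $f\preceq_Be$ if $f$ is deleted
no earlier than $e$. Let $C_B(e)$ be the set $C(e)$ in the graph just
before $e$ is deleted. Say that $e$ is of the \emph{first kind} if it
satisfies (R1) in that graph. Otherwise it is of the \emph{second kind},
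and we fix a functional $\ell_e$ satisfying (\ref{eq:functional}) on
$C_B(e)$.

Colour each pair $(e,f)$ of edges of $K_B$ by:
\begin{itemize}
\item whether $f\preceq_Be$;
\item the kind of $e$;
\item the integer $\lfloor m\,\ell_e(\hw(f))\rfloor$, if $e$ is of the
second kind and $f\in C_B(e)$, and a blank otherwise.
\end{itemize}
There are at most $4(m+2)$ colours, whatever $B$ is. By
Lemma~\ref{lem:ramsey}, there is an $m$-element set $B_m\subseteq B$
over which the colour of a pair depends only on its orbit.

Every orbit of triples of edges has a representative over $B_m$.
Therefore the order and the kinds on $K_{B_m}$ extend to an invariant
linear order and an invariant assignment of kinds on all the edges of
$K$. There are only finitely many such orders and assignments. Fix an
order $\preceq$ and an assignment that arise together for infinitely
many $m$, and from now on consider only those $m$.

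We claim that $\preceq$ is a certificate. Suppose that some $e$ is not
removable in $K^e/H_e$. Any finite set of edges can be moved into
$K_{B_m}$ by an element of $\Aut$ once $m$ is large enough, and this
preserves the order and the kinds.

Suppose $e$ is of the first kind. As (R1) fails in the quotient, $K^e$
has a closed walk through $e$ which, if $\pr(e)$ is odd, contains a
smaller priority. Move this walk into $K_{B_m}$. All its edges are still
present when the image of $e$ is deleted, so that image is not of the
first kind. This is a contradiction.

Suppose $e$ is of the second kind. As (R1) and (R2) fail in the
quotient, there are edges $f_1=e,f_2,\ldots,f_k$ in the set $C(e)$ of
$K^e$, and reals $c_i\geq0$ with $c_1=1$, such that
$\sum_ic_i\hw(f_i)$ sums to zero on every $H_e$-orbit.
Lemma~\ref{lem:avg} gives $g_j\in H_e$ and integers $d_j$ with
$\sum_jd_j=1$ and
\begin{equation}\label{eq:zero}
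\sum_{i,j}c_id_j\,\hw(g_jf_i)=0.
\end{equation}
Each $g_jf_i$ lies on a closed walk through $e$ in $K^e$, and we fix one
such walk for each. Choose $m$ larger than $\sum_{i,j}c_i|d_j|$ and
larger than the total number of values in these walks. Let $g\in\Aut$
move all the walks into $K_{B_m}$. Then every $gg_jf_i$ belongs to
$C_B(ge)$. Put
\[
t_{ij}=\ell_{ge}\bigl(\hw(gg_jf_i)\bigr).
\]
We have $t_{ij}\geq0$, and $t_{1j}=1$ because $g_je=e$. For fixed $i$,
the pairs $(ge,gg_jf_i)=gg_j(e,f_i)$ all lie in one orbit. They thus
have the same colour, so $|t_{ij}-t_{i1}|\leq1/m$. Applying $g$ and then
$\ell_{ge}$ to (\ref{eq:zero}) gives
\[
0=\sum_ic_it_{i1}+\sum_{i,j}c_id_j(t_{ij}-t_{i1})
\;\geq\;1-\frac1m\sum_{i,j}c_i|d_j|\;>\;0,
\]
which is again a contradiction.
\end{proof}

\section{Finite arrays}
\label{sect:finite}

Fix a program $\Prog$, a boolean variable $b_0$ and a closed universal
formula $\overline\varphi$. A counterexample is a state in $\ext{b_0}$,
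in some finite instance, which satisfies the existential formula
$\varphi$. By renaming, we may take all instances of $Y$ to be subsets
of $\Q$.

\subsection{Equivalent games without addresses}

\begin{definition}
The \emph{row} at an address is the tuple of the $n_a$ values that the
arrays store there. For a state $s$ of a finite instance, the vector
$\#s$ counts the addresses having each row. An address is \emph{held} if
it is the value of an $X$-variable. The \emph{view} of $s$ consists of:
\begin{itemize}
\item the values of the boolean variables and of the $Y$-variables;
\item the equalities between the $X$-variables;
\item the row at the address held by each $X$-variable.
\end{itemize}
\end{definition}

Up to renaming of addresses, views are the consistent states of the
array-free abstraction in \cite{LNR04}. The information we add is $\#s$.

Call $(u,\gamma,u')$ a \emph{step} if, in some finite instance, the
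guarded command $\gamma$ leads from a state $s$ with view $u$ to a state
$s'$ with view $u'$. Its \emph{weight} is $\#s'-\#s$. A command writes
only at held addresses, and writes only values of $Y$-variables. So the
weight is determined by $u$ and $\gamma$, and involves only values of
$u$. Its coordinates sum to zero.

\begin{lemma}\label{lem:step}
Let $(u,\gamma,u')$ be a step with values in $B$. Let $s$ be a state of
$\sem{A,B}$ with view $u$, in which every row of $B^{n_a}$ occurs at
least $2n_x$ times. Then $\gamma$ leads from $s$ to a state with view
$u'$.
\end{lemma}
\begin{proof}
Let a transition from $t$ to $t'$ witness the step. Match each address
held in $t$ with the address held by the same variables in $s$. At most
$n_x$ further addresses are held in $t'$. They are not written by the
transition, so their rows in $t$ appear in $u'$ and lie in $B^{n_a}$.
Every such row occurs in $s$ at $n_x$ or more addresses that are not
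held. We can therefore match the further addresses with distinct unheld
addresses of $s$ having the same rows. Execute $\gamma$ from $s$,
resolving each $x:={?}$ by this matching and each $y:={?}$ as in $t'$.
The resulting view is $u'$.
\end{proof}

Whether a triple is a step depends only on its boolean part, its
equalities between $X$-variables and the equalities among its values. It
can be tested in exponential time, by trying all ways to identify the
addresses held before and after the command.

\begin{definition}
The weighted graph $G$ is the model-checking game for $\varphi$ with
views over $\Q$ in place of states. Its counters are the rows in
$\Q^{n_a}$. For each step $(u,\gamma,u')$ and subformula $\EX\psi$, it
has an edge from $(u,\EX\psi)$ to $(u',\psi)$ carrying the weight of the
step. All other edges have weight zero. There is an extra vertex $\iota$
of Eve, with an edge of priority $0$ to $(u,\varphi)$ for each view $u$
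in which $b_0$ is true.
\end{definition}

We regard the $Y$-values in a vertex or edge as its tuple, and
everything else as its label. Then $G$ is a data graph, with
exponentially many labels and with tuples of length at most
\[
r=2(n_y+n_an_x)+n_a+1.
\]
For each non-empty finite $B$, the graph $G_B$ is an energy game.

\begin{proposition}\label{prop:game}
Let $B$ be non-empty and finite. Eve wins $G_B$ from $\iota$ if and only
if, for some non-empty finite $A$, some state of $\sem{A,B}$ in
$\ext{b_0}$ satisfies $\varphi$.
\end{proposition}
\begin{proof}
$\Leftarrow$: Let $s$ be such a state. Eve moves to its view. She then
copies her winning strategy from the model-checking game, keeping track
of the current state $s'$. The priorities are the same in both games.
The weight of the play so far is $\#s'-\#s$, which is at least $-|A|$ in
each coordinate.

$\Rightarrow$: Let her strategy have constant $c\geq0$ and first move
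$(u,\varphi)$. Choose a finite $A$ and a state $s$ with view $u$ in
which every row of $B^{n_a}$ occurs more than $c+2n_x$ times. Eve copies
her strategy into the model-checking game from $(s,\varphi)$. At each
stage, the row counts are $\#s$ plus the weight of the play so far, so
they exceed $2n_x$. By Lemma~\ref{lem:step}, she can realise every step
that her strategy asks for. She therefore wins, and $s$ satisfies
$\varphi$.
\end{proof}

\subsection{The connection}

We now replace the family of games $G_B$ by a single data graph. Adam's
only choices are between the two operands of a conjunction. A positional
strategy $\sigma$ in $G$ is \emph{invariant} if its choice depends only
on the orbit of the vertex. There are finitely many invariant
strategies. For each of them $G^\sigma$ is a data graph, since $\Aut$
fixes $\iota$ and so preserves the reachable part.

\begin{proposition}\label{prop:uniform}
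We have $\sem{A,B},b_0\models\overline\varphi$ for all non-empty finite
$A$ and $B$ if and only if $G^\sigma$ has no good cycle for some
invariant strategy $\sigma$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:game} and Lemma~\ref{lem:positional}, the first
condition says that, for every $B$, Adam has a positional strategy
$\sigma_B$ in $G_B$ which leaves no good cycle reachable from $\iota$.

$\Leftarrow$: Adam's moves do not change the view. So $\sigma$ restricts
to a strategy $\sigma_B$ in each $G_B$, and every walk consistent with
$\sigma_B$ is consistent with $\sigma$.

$\Rightarrow$: Given $m$, take a sufficiently large $B$ and colour
Adam's vertices by the choice of $\sigma_B$. Lemma~\ref{lem:ramsey}
gives an $m$-element set $B_m\subseteq B$ such that $\sigma_B$ agrees on
$G_{B_m}$ with an invariant strategy. Some invariant strategy $\sigma$
arises for infinitely many $m$. Suppose $G^\sigma$ had a good cycle. The
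cycle and a path to it from $\iota$ use finitely many values, so an
element of $\Aut$ moves both into one of these $G_{B_m}$. There they are
consistent with $\sigma_B$, which is a contradiction.
\end{proof}

\subsection{Main theorem}
\label{sub:main}

The lower bound uses one fixed formula,
\[
\rho\;=\;\nu h:\bigwedge_{i=1}^3\EX(p_i\wedge h),
\]
whose dual $\overline\rho$ belongs to $\overline{L^\mu_2}$. In the
programs to which we apply it, every command makes $p_1,p_2,p_3$ true,
except at a \emph{choice by Adam}. There, exactly three deterministic
commands are enabled, and the $i$th makes only $p_i$ true. A two-way
choice repeats one command. Thus $\rho$ holds at a state exactly when
Eve, who resolves all other nondeterminism, can keep the program running
for ever against Adam.

These programs have two $Y$-variables $y_0$ and $y_1$ that are never
assigned, and their first command requires $y_0\neq y_1$. An array entry
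is read as the bit $1$ if it equals $y_1$, and as $0$ otherwise. The bit
$i$ is written by storing $y_i$.

\begin{theorem}\label{thm:main}
Given
\begin{itemize}
\item a program $\Prog$,
\item a boolean variable $b_0$ of $\Prog$,
\item a closed universal $\mu$-calculus formula $\overline\varphi$ over
the boolean variables of $\Prog$,
\end{itemize}
it is decidable whether $\sem{A,B},b_0\models\overline\varphi$ for all
non-empty finite sets $A$ and $B$. The problem is \NEXP-complete, and is
\NEXP-hard already for the formula $\overline\rho$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:uniform} and~\ref{prop:cert}, the answer is
positive exactly when $G^\sigma$ has a certificate for some invariant
$\sigma$. An orbit of triples of edges is described by three labels and
an order pattern on at most $3r$ positions. So there are only
exponentially many orbits of vertices, edges, pairs and triples, and the
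following procedure runs in nondeterministic exponential time.
\begin{enumerate}
\item \textbf{Guess $\sigma$}, as one bit for each orbit of Adam's
vertices.
\item \textbf{Compute the orbits of $G^\sigma$.} Walks lift from the
quotient by $\Aut$, so this is a search in that finite quotient.
\item \textbf{Guess $\preceq$}, as a set of orbits of pairs of edges.
Check on orbits of pairs and triples that it is a linear order.
\item \textbf{Check removability} of one edge $e$ from each orbit. The
$H_e$-orbits of objects $o$ correspond to the orbits of pairs $(e,o)$,
so the quotient graph has exponential size and can be built in
exponential time. Apply Part 1 of Lemma~\ref{lem:finite} to it.
\end{enumerate}

For hardness we adapt the reduction from satisfiability to energy games
in \cite{CDHR10}. Succinct 3SAT is \NEXP-complete
\cite[Chapter 20]{Pap94}. Its input is a circuit which maps each
$j\in\{0,1\}^k$ to a clause of three literals, over propositional
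variables named by $k$-bit strings. The question is whether all the
clauses can be satisfied together.

We build a program with $k+1$ arrays. Each row is read as the name of a
propositional variable followed by a truth value. The program repeats
the following loop.
\begin{enumerate}
\item Eve chooses $j$ bit by bit, and the program evaluates the circuit,
using a boolean variable for each gate.
\item Adam chooses a literal of the resulting clause.
\item Eve chooses an address. Its row is required to name the variable
of that literal, with the truth value that makes the literal false.
\item The truth value in that row is flipped.
\end{enumerate}
The program can be constructed in polynomial time.

Suppose an assignment $\alpha$ satisfies all the clauses. Adam always
chooses a literal that is true under $\alpha$. Each completed iteration
then reduces the number of addresses whose rows disagree with $\alpha$.
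So the program blocks after at most $|A|$ iterations, and
$\overline\rho$ holds at every initial state of every finite instance.

Suppose the clauses are unsatisfiable. Take $|B|=2$ and $y_0\neq y_1$,
with one address for each propositional variable, whose row names that
variable. The arrays then always store an assignment. Eve chooses a
clause that this assignment falsifies, and can complete the iteration
whichever literal Adam picks. So $\rho$ holds at this initial state.
\end{proof}

The upper bound uses only invariance under \emph{increasing} renamings
of $Y$. It therefore also holds, with the same proof, if the instances
of $Y$ are finite linear orders and guards may contain tests $y<y'$.

\begin{example}
In Example~\ref{ex:run}, $\varphi$ is $\nu h:\EX h$ and Adam has no
choices. Any invariant linear order on the edges is a certificate. Edges
on no closed walk, and loops at $\mathbf{false}$, satisfy (R1). For any
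other edge $e$, the values of \texttt{dirty} and \texttt{clean} are
constant on $C(e)$ and fixed by $H_e$. Every cycle within $C(e)$ in the
quotient contains a write, which decreases the counter of
\texttt{dirty}, and no edge of $C(e)$ increases it. So (R2) holds, and
the procedure accepts the program.
\end{example}

\section{Cutoffs and other logics}
\label{sect:further}

\subsection{Cutoffs}

Without arrays, it suffices to check instances up to a small size,
called a threshold or cutoff \cite{LN00}. With arrays, no elementary
function of the program size is a cutoff for $Y$. Put $\tow(0)=1$ and
$\tow(j+1)=2^{\tow(j)}$.

\begin{theorem}\label{thm:cutoff}
For every $k\geq1$ there is a program, of size polynomial in $k$, which
satisfies $\overline\rho$ on all finite instances with
$|B|\leq\tow(k-1)$, but not on all finite instances.
\end{theorem}
\begin{proof}
Let $S_k(B)$ be the following directed graph. Its vertices are the
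sequences in $B^k$ whose adjacent entries are distinct. Each such
sequence $\beta_1\ldots\beta_{k+1}$ of length $k+1$ gives an arc from
$\beta_1\ldots\beta_k$ to $\beta_2\ldots\beta_{k+1}$.

The program follows the conventions of Section~\ref{sub:main} and has
$k+2$ arrays. A row is read as a sequence in $B^k$ and a two-bit colour.
In each iteration, Eve chooses two addresses. Their rows are required to
contain the two ends of an arc, with equal colours. Adam then chooses
one of the two addresses and a colour, which is written there.

If $S_k(B)$ has a proper $4$-colouring, at least one of the two rows
disagrees with it, and Adam corrects that row. The program then blocks
after at most $|A|$ iterations. If there is no proper $4$-colouring,
take one address for each vertex. Eve can always find an arc whose ends
have equal stored colours, and so she continues for ever. Thus
$\overline\rho$ holds for all $A$ exactly when $S_k(B)$ is
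$4$-colourable.

For large $B$ it is not $4$-colourable. By Ramsey's theorem, any
colouring is constant on the increasing $k$-tuples from some $k+1$
values, and two of these tuples form an arc.

For small $B$ we use a standard colouring of arcs \cite{PR81}. The
vertices of $S_{j+1}(B)$ are the arcs of $S_j(B)$. Suppose $\chi$
properly colours $S_j(B)$ by $t$-element subsets of $\{1,\ldots,2t\}$.
Colour each arc $v\to v'$ by an element of $\chi(v)\setminus\chi(v')$.
Consecutive arcs receive different colours, so $S_{j+1}(B)$ is
$2t$-colourable.

Define even numbers by $c_1=4$ and $c_{j+1}=\binom{c_j}{c_j/2}$. If
$|B|\leq c_k$, then $S_1(B)$ is $c_k$-colourable, and $k-1$ applications
of the construction show that $S_k(B)$ is $4$-colourable. Finally,
$\binom{2t}{t}\geq2^t+2$ for $t\geq2$, so induction gives
$c_k\geq2\,\tow(k-1)+2$.
\end{proof}

\subsection{Linear time}

A formula of linear-time temporal logic (LTL) holds in an instance if it
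holds on every infinite run starting in $\ext{b_0}$. In particular, the
formula $\mathbf{false}$ expresses termination. Adam now has no choices,
so we can average over permutations, as in \cite{GHL23}.

\begin{theorem}\label{thm:ltl}
The parameterised model-checking problem for LTL is \EXP-complete, and
is \EXP-hard already for termination. A formula that fails on some
finite instance fails on one with $|B|=2r$.
\end{theorem}
\begin{proof}
Take a B\"uchi automaton of exponential size for the negated formula
\cite{VW94}. Define $G$ as before, but with automaton states in place of
subformulas. All vertices belong to Eve, and she may always resign.
Edges leaving accepting states have priority $0$, and all others have
priority $1$. The proof of Proposition~\ref{prop:game} applies
unchanged. By Lemma~\ref{lem:positional}, the formula fails for $B$ and
some $A$ exactly when $G_B$ has a good cycle reachable from $\iota$. The
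graph $G$ is invariant under all permutations of $\Q$.

Suppose $G$ has a reachable good cycle, through a vertex $z$. Let
$F=\val(z)$, let $B\supseteq F$ have $2r$ elements, and let $H$ be the
group of all permutations of $\Q$ that fix $F$ pointwise.

Any walk $f_1\ldots f_l$ in $G$ can be turned into a walk
$(g_1f_1)\ldots(g_lf_l)$ in $G_B$, with every $g_i\in H$. Indeed, choose
$g_i$ to map $\val(f_i)$ into $B$ and, if $i>1$, to agree with $g_{i-1}$
on $F$ and on the values of $\src(f_i)$. This is possible because
$|F\cup\val(f_i)|\leq2r$.

Since $H$ fixes $\iota$ and $z$, the vertex $z$ is reachable in $G_B$.
Moreover, the good cycle becomes a closed walk $W$ through $z$ in $G_B$
with the same priorities, whose weight sums to zero on every $H$-orbit
of rows. Two rows over $B$ in one $H$-orbit are related by a permutation
of $B$ fixing $F$. Concatenating the images of $W$ under all these
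permutations therefore gives a walk of weight zero, which is a good
cycle in $G_B$.

This proves the cutoff. The reachable part of $G_B$ has exponential
size. By Lemma~\ref{lem:finite}, it has no good cycle exactly when
repeated deletion of removable edges deletes all its edges. This gives
the upper bound.

For hardness, take an alternating polynomial-space Turing machine for an
\EXP-complete language \cite{CKS81}, together with an input. We may
assume that every non-halting configuration has two successors, and that
configurations contain a bounded clock which decreases at each move.
Every configuration is then either winning or losing. Using bits as in
Section~\ref{sub:main}, a row is either free or holds a configuration;
any other contents are never touched. Each iteration of the program
chooses addresses and performs one of the following operations, blocking
if the addresses are unsuitable.
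\begin{enumerate}
\item Put the initial configuration into a free row.
\item Replace an existential configuration by one of its successors.
\item Replace a universal configuration by one successor, and put the
other into a free row.
\item Free a row that holds an accepting halting configuration.
\end{enumerate}

If the machine accepts, start with sufficiently many rows, all free. The
program can work through an accepting computation tree, leaving all rows
free again, and repeat this for ever.

If it rejects, the number of rows holding losing configurations never
decreases, and operation 1 increases it. So that operation occurs at
most $|A|$ times. Each other operation decreases the sum of
$3^{\mathrm{clock}}$ over the stored configurations. Hence every run is
finite.
\end{proof}

\subsection{The full $\mu$-calculus}

A counterexample that may use $\AX$ can inspect every address, and so
can test a count for zero.

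\begin{theorem}\label{thm:undec}
The parameterised model-checking problem for the $\mu$-calculus is
undecidable, already for one fixed formula and programs with one array.
\end{theorem}
\begin{proof}
We reduce from halting of two-counter machines started at zero
\cite{Min67}. The program has variables $y_0,y_1,y_2$, which are
required to be distinct and are never assigned. For $i=1,2$, counter $i$
is the number of addresses at which the array $a$ stores $y_i$. An
increment chooses an address, requires it to store $y_0$, and writes
$y_i$ there. A decrement does the reverse.

To take the zero branch of a test of counter $i$, the program enters a
\emph{claim} state. From there it may continue the simulation, or
execute the three commands
\[
x:={?}\,;\qquad y:=a[x]\,;\qquad y=y_i\longrightarrow\mathit{bad}:=\mathbf{true}
\]
and stop. The simulation begins with a claim for each counter, and sets
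$\mathit{halt}$ when the machine halts. After the first command, a state
has a $\mathit{bad}$ state exactly three steps ahead if and only if it
is a claim state whose claim is false. So
\[
\varphi\;=\;\EX\Bigl(\mu h:\mathit{halt}\vee
\bigl(\AX\AX\AX\,\overline{\mathit{bad}}\;\wedge\;\EX h\bigr)\Bigr)
\]
holds at an initial state exactly when some run reaches $\mathit{halt}$
making only true claims. Such a run is a halting computation of the
machine. Conversely, a halting computation gives such a run if there are
enough addresses, all initially storing $y_0$. Hence $\overline\varphi$
holds on all finite instances if and only if the machine does not halt.
\end{proof}

\section{Conclusions}
\label{sect:concl}

For the programs of \cite{LNR04}, parameterised model checking over
finite instances is \EXP-complete for LTL, \NEXP-complete for the
universal $\mu$-calculus, and undecidable for the full $\mu$-calculus.
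The false negatives of the infinite abstraction can thus be eliminated
altogether, although the smallest counterexample may be non-elementary
in size.

Our complexity lower bounds use an unbounded number of arrays, and we
have not determined the exact complexity when that number is fixed. We
have also not treated multi-dimensional arrays. There an address takes
part in many components at once, so a state can no longer be summarised
by counting rows.

\end{document}
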